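\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Weissler's conjecture in the case $p=q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39B62, 42B35, 47A30}

\begin{abstract}
Let $1\le p<\infty$ and $z\in\mathbb{C}$. The noise operator $T_z$ is bounded on $L^p(\{-1,1\}^n)$ uniformly in $n$ exactly when
\begin{align*}
|p-2|\,|1-z^2|\le p\,(1-|z|^2),
\end{align*}
and it is then a contraction. This is the diagonal case of a conjecture of Weissler, and its proof was completed by Ivanisvili and Nazarov. We give a short elementary proof that treats all $p>1$ at once. Cross multiplying the Lagrange equations of the two-point problem and comparing the arguments of two complex numbers shows that, when the inequality above is strict, every extremal function is an eigenfunction.
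\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noise with a complex parameter}
Equip the Hamming cube $\{-1,1\}^n$ with the uniform probability measure, and write $\|f\|_p=(\mathbb{E}|f|^p)^{1/p}$. Each $f:\{-1,1\}^n\to\mathbb{C}$ has a unique Fourier--Walsh expansion, and the noise (or Hermite) operator with parameter $z\in\mathbb{C}$ multiplies the terms of degree $k$ by $z^k$:
\begin{align*}
f(x)=\sum_{S\subset\{1,\dots,n\}}\widehat f(S)\prod_{j\in S}x_j,
\qquad
T_zf(x)=\sum_{S\subset\{1,\dots,n\}}z^{|S|}\widehat f(S)\prod_{j\in S}x_j .
\end{align*}
The following criterion was proposed by Weissler \cite{W}.

\begin{conjecture}
For $1\le p\le q<\infty$, the norms $\|T_z\|_{L^p\to L^q}$ stay bounded as $n\to\infty$ precisely when
\begin{align*}
|p-2-(q-2)z^2|\le p-q|z|^2,
\end{align*}
and in that case they all equal $1$.
\end{conjecture}

Our purpose is to give a new proof of the case $p=q$, which is the main result of Ivanisvili and Nazarov \cite{IN}.

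\begin{theorem}\label{main}
For $1\le p<\infty$ and $z\in\mathbb{C}$, each of the statements below implies the other two.
\begin{itemize}
\item[(i)] There is $C<\infty$ such that $\|T_zf\|_p\le C\|f\|_p$ for every $n\ge1$ and every $f:\{-1,1\}^n\to\mathbb{C}$.
\item[(ii)] Statement \textup{(i)} holds with $C=1$.
\item[(iii)] The point $z$ lies in the lens
\begin{align}\label{lens}
|p-2|\,|1-z^2|\le p\,(1-|z|^2).
\end{align}
\end{itemize}
\end{theorem}

\subsection{Earlier proofs: series, flows, and stationary points}
For real $z$ the conjecture is Bonami's hypercontractive inequality of 1970 \cite{Bo}; see also Nelson \cite{N} and Gross \cite{G}. In 1975, Beckner \cite{Be} settled the case $1<p\le2$, $q=p/(p-1)$, $z=i\sqrt{p-1}$ on his way to the sharp Hausdorff--Young inequality. In 1979, Weissler \cite{W} covered all exponents outside the ranges $3/2<p\le q<2$ and $2<p\le q<3$. The Gaussian analogue was later treated by Epperson \cite{E}, Lieb \cite{L}, and Janson \cite{J}, by methods that do not give the result on the cube.

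In 2019, Ivanisvili and Nazarov \cite{IN} closed the gap for $p=q$. They reduce to $p\ge2$ by duality and use Weissler's monotonicity argument for $p\ge3$. For $2<p<3$ they expand the two-point inequality in a series, control its tail by an integral comparison lemma, and finish with a chain of delicate algebraic estimates.

Two further proofs appeared in 2026. Huang and Ivanisvili \cite{HI} move the exponent and the parameter together along explicit paths on which the norm does not increase. This requires a parametrization of the boundary of the admissible region and the positivity of a $2\times2$ matrix involving an entropy, which they derive from several inequalities for hyperbolic functions. The exponent varies along their paths even when $p=q$. Wu \cite{Wu} studies the stationary points of the two-point problem for $z$ in the interior of the region, using the parameter $(1-z)/(1+z)$. He confines the maximizer to a sector, describes the stationary points there as the intersections of two curves, and separates these curves by an analysis in hyperbolic coordinates. Both papers also settle the remaining cases with $p<q$, which we do not consider.

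Wu's proof is the closest to ours: we follow the same plan of excluding nontrivial stationary points, and we use the same parameter. The new ingredient is the algebraic identity \eqref{key}, which excludes all such points at once. With it, the only estimate needed is Lemma~\ref{angle}. That lemma is the classical inequality of Liskevich and Perelmuter \cite{LP} from the theory of analytic semigroups (see also Bakry \cite{Ba}). We prove it in a few lines by integrating along a segment, an argument that is also known; compare Haase, Kunstmann, and Vogt \cite{HKV}.

\subsection{Applications}
For $p>1$ put
\begin{align}\label{phi}
\phi=\arcsin\frac{|p-2|}{p}\in\Big[0,\frac{\pi}{2}\Big).
\end{align}
The lens \eqref{lens} has interior angle $\pi-2\phi$ at $z=\pm1$. By work of Eskenazis and Ivanisvili \cite{EI}, this angle controls the exponents in a number of polynomial inequalities on the cube. For example, if $\Delta$ multiplies the terms of degree $j$ by $j$, their argument turns Theorem~\ref{main} into the bound $\|\Delta f\|_p\le 10\,k^{1+2\phi/\pi}\|f\|_p$ for $f$ of degree at most $k$. We refer to \cite{EI} and \cite[Section~1.3]{IN} for this and other known consequences.

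\section{The proof}

Sections~\ref{s1} and \ref{s2} repeat standard arguments (see \cite{W,IN}) so that the proof is complete. The sufficiency of \eqref{lens} is proved in Sections~\ref{s3}--\ref{s5}.

\subsection{From the cube to two points}\label{s1}
When $n=1$, identify $f$ with the pair $(a,b)=(f(1),f(-1))$. Then $T_zf$ is the pair $(c,d)$ given by
\begin{align}\label{cd}
c=\alpha a+\beta b,\qquad d=\beta a+\alpha b,
\qquad\text{where}\quad \alpha=\frac{1+z}{2},\quad \beta=\frac{1-z}{2}.
\end{align}
Let $N$ be the $L^p$ norm of this operator. On $\{-1,1\}^n$, the operator $T_z$ applies \eqref{cd} in each variable in turn, so its norm is at most $N^n$ by Fubini's theorem. Testing on products $f(x_1)\cdots f(x_n)$ shows that the norm equals $N^n$. Hence (i) and (ii) are both equivalent to $N\le1$, that is, to the two-point inequality
\begin{align}\label{two}
|\alpha a+\beta b|^p+|\beta a+\alpha b|^p\le|a|^p+|b|^p
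\qquad\text{for all } a,b\in\mathbb{C}.
\end{align}
It remains to prove that \eqref{two} is equivalent to \eqref{lens}.

\subsection{Perturbing a constant: necessity}\label{s2}
Multiplying the binomial expansions of $(1\pm w)^{p/2}$ and $(1\pm\bar w)^{p/2}$ gives
\begin{align*}
|1+w|^p+|1-w|^p=2+\frac p2\Big(p|w|^2+(p-2)\Re (w^2)\Big)+O(|w|^4),\qquad w\to0 .
\end{align*}
If $(a,b)=(1+w,1-w)$, then $(c,d)=(1+zw,1-zw)$. Taking $w=\varepsilon e^{i\theta}$ and letting $\varepsilon\to0$, we deduce from \eqref{two} that
\begin{align*}
p\,(1-|z|^2)+(p-2)\Re\big((1-z^2)e^{2i\theta}\big)\ge0\qquad\text{for all }\theta\in\mathbb{R}.
\end{align*}
Minimizing over $\theta$ yields \eqref{lens}.

\subsection{From the lens to a sector}\label{s3}
Assume \eqref{lens} from now on. If $p=1$, it gives $|z|\le1$ and $\Re(z^2)\ge|z|^2$, so $z\in[-1,1]$. Then $\alpha,\beta\ge0$ and $\alpha+\beta=1$, and \eqref{two} follows from the triangle inequality.

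Let $p>1$, so that $|p-2|<p$. For $0\le r<1$ we have
\begin{align*}
|p-2|\,|1-r^2z^2|\le(1-r^2)|p-2|+r^2|p-2|\,|1-z^2|<p\,(1-r^2|z|^2).
\end{align*}
Since \eqref{two} passes to the limit as $rz\to z$, we may suppose that the inequality in \eqref{lens} is strict. Then $|z|<1$, so $\alpha$ and $\beta$ are nonzero. Taking arguments in $(-\pi,\pi]$ and recalling \eqref{phi}, we find
\begin{align*}
\cos\Big(\arg\frac{\beta}{\alpha}\Big)=\frac{\Re\big((1-z)(1+\bar z)\big)}{|1-z|\,|1+z|}=\frac{1-|z|^2}{|1-z^2|}>\sin\phi .
\end{align*}
In other words,
\begin{align}\label{sector}
\Big|\arg\frac{\beta}{\alpha}\Big|<\frac{\pi}{2}-\phi .
\end{align}

\subsection{The duality map and its angle}\label{s4}
For $u,v\in\mathbb{C}$ define
\begin{align*}
u^*=|u|^{p-2}\,\bar u\quad(\text{with } 0^*=0),\qquad [u,v]=(u-v)(u^*-v^*).
\end{align*}
The map $u\mapsto u^*$ is multiplicative: $(uv)^*=u^*v^*$. Also, since $p>1$, the function $|u|^p$ is of class $C^1$ on the whole plane, and its Wirtinger derivative is $\frac{\partial}{\partial u}|u|^p=\frac p2u^*$.

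\begin{lemma}[Liskevich--Perelmuter]\label{angle}
If $u\ne v$, then $[u,v]\ne0$ and $|\arg\,[u,v]|\le\phi$.
\end{lemma}

\begin{proof}
If the segment joining $v$ to $u$ contains $0$, then $[u,v]=(|u|+|v|)(|u|^{p-1}+|v|^{p-1})>0$. Otherwise put $h=u-v$ and $w=v+th$ for $0\le t\le1$. Since $\frac{d}{dt}|w|^{p-2}=\frac{p-2}{2}|w|^{p-2}\big(h/w+\bar h/\bar w\big)$, we get
\begin{align*}
[u,v]=h\int_0^1\frac{d}{dt}\big(|w|^{p-2}\,\bar w\big)\,dt
=\frac{|h|^2}{2}\int_0^1|w|^{p-2}\Big(p+(p-2)\frac{h\bar w}{\bar hw}\Big)\,dt .
\end{align*}
The last factor of the integrand lies in the closed disk with center $p$ and radius $|p-2|$. By convexity, $[u,v]$ is a positive multiple of a point of this disk. The disk misses the origin, and its two tangents from the origin make angles $\pm\phi$ with the positive real axis.
\end{proof}

\subsection{Cross multiplication and a change of sign: sufficiency}\label{s5}
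With $c,d$ as in \eqref{cd}, let $\lambda$ be the maximum of $|c|^p+|d|^p$ on the compact set $|a|^p+|b|^p=1$. The choice $a=b$ shows that $\lambda\ge1$, and we must prove that $\lambda\le1$.

By homogeneity, the $C^1$ function $\lambda(|a|^p+|b|^p)-|c|^p-|d|^p$ of $(a,b)$ is nonnegative on all of $\mathbb{C}^2$. Fix a maximizer $(a,b)$. The function vanishes there, hence so do its derivatives $\partial/\partial a$ and $\partial/\partial b$:
\begin{align}\label{lagrange}
\lambda a^*=\alpha c^*+\beta d^*,\qquad \lambda b^*=\beta c^*+\alpha d^* .
\end{align}
Substituting \eqref{cd} in the left column below and \eqref{lagrange} in the right one, we obtain
\begin{equation}\label{cross}
\begin{aligned}
ac-bd&=\alpha\,(a^2-b^2), &\qquad\quad \lambda\,(a^*c^*-b^*d^*)&=\alpha\,\big((c^*)^2-(d^*)^2\big),\\
ad-bc&=\beta\,(a^2-b^2), & \lambda\,(a^*d^*-b^*c^*)&=-\beta\,\big((c^*)^2-(d^*)^2\big).
\end{aligned}
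\end{equation}
Multiply the two equations in each row. Because $u\mapsto u^*$ is multiplicative, the left sides become $\lambda\,[ac,bd]$ and $\lambda\,[ad,bc]$. Comparing the right sides gives
\begin{align}\label{key}
[ad,bc]=-\Big(\frac{\beta}{\alpha}\Big)^2\,[ac,bd].
\end{align}

Suppose that $a^2\ne b^2$. Then $ac\ne bd$ and $ad\ne bc$ by \eqref{cross}. According to Lemma~\ref{angle}, both brackets in \eqref{key} are nonzero and have arguments in $[-\phi,\phi]$. Their quotient therefore satisfies
\begin{align*}
2\phi\ge\Big|\arg\Big(-\frac{\beta^2}{\alpha^2}\Big)\Big|=\pi-2\Big|\arg\frac{\beta}{\alpha}\Big|\stackrel{\eqref{sector}}{>}2\phi,
\end{align*}
which is impossible.

Thus $b=\pm a$. If $b=a$, then $(c,d)=(a,b)$, and if $b=-a$, then $(c,d)=(za,zb)$. In either case $\lambda=|c|^p+|d|^p\le1$. This proves \eqref{two}, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

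\bibitem{Ba} D.~Bakry, \emph{Sur l'interpolation complexe des semigroupes de diffusion}, S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989, 1--20.

\bibitem{Be} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Bo} A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{E} J.~B.~Epperson, \emph{The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel}, J. Funct. Anal. \textbf{87} (1989), 1--30.

\bibitem{EI} A.~Eskenazis and P.~Ivanisvili, \emph{Polynomial inequalities on the Hamming cube}, Probab. Theory Related Fields \textbf{178} (2020), 235--287; arXiv:1902.02406.

\bibitem{G} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HKV} M.~Haase, P.~C.~Kunstmann, and H.~Vogt, \emph{On the numerical range of generators of symmetric $L_\infty$-contractive semigroups}, Arch. Math. \textbf{107} (2016), 553--559; arXiv:1603.08862.

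\bibitem{HI} Y.~C.~Huang and P.~Ivanisvili, \emph{The missing two-point inequality in Weissler's conjecture}, preprint, 2026, arXiv:2607.19769.

\bibitem{IN} P.~Ivanisvili and F.~Nazarov, \emph{On Weissler's conjecture on the Hamming cube I}, Int. Math. Res. Not. IMRN (2022); arXiv:1907.11359.

\bibitem{J} S.~Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. \textbf{151} (1997), 270--280.

\bibitem{L} E.~H.~Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{LP} V.~A.~Liskevich and M.~A.~Perelmuter, \emph{Analyticity of sub-Markovian semigroups}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1097--1104.

\bibitem{N} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem{W} F.~B.~Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. \textbf{32} (1979), 102--121.

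\bibitem{Wu} D.~Wu, \emph{$(p,q)$ norms and extremals of $2\times2$ circulant matrices}, preprint, 2026, arXiv:2612.29479.

\end{thebibliography}

\end{document}
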